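\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{eg}{Example}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator\hgt{ht}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title{A direct proof of the deformation theorem for quasiparabolic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rains and Vazirani showed that the permutation representation of a Coxeter
group on a quasiparabolic set deforms, over $\Z[q]$ and by explicit
formulas, to a representation of the Hecke algebra. We derive this theorem,
in full generality, directly from the two axioms. The quadratic relations
alone reduce each braid relation to a check at the minimal elements of
dihedral orbits, and there it suffices to compare two walks along which the
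height never drops. The proof needs no exchange condition, no
classification of orbits or stabilizers, and no previously constructed
module, not even the regular one.
\end{abstract}

\tableofcontents

\section{Introduction}

When a Coxeter group $W$ acts on the cosets of a standard parabolic
subgroup, each simple reflection raises, fixes or lowers any given coset,
as measured by the length of its shortest element. A rule with these three
cases defines a module for the Hecke algebra \cite{Deodhar}. The same rule
can be written down for any $W$-set with a height function, such as the
fixed-point-free involutions of a symmetric group, but in general it
violates the braid relations. Rains and Vazirani \cite{RV} isolated two
axioms which guarantee that the rule works, and named the sets satisfying
them \emph{quasiparabolic}. This deformation theorem
\cite[Theorem 7.1]{RV} gives their paper its title, and underlies later
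work on bar operators and canonical bases \cite{Marberg}. Our purpose is to
give it a simpler proof.\footnote{The results of \cite{RV} on Bruhat order
are independent of this theorem, and we do not treat them. The proof of
shellability given there has been reported to contain a flaw
\cite[\S1]{CCT}; the conclusion that open intervals are balls or spheres
was later established by other means in \cite{AHH}.}

The original proof identifies each orbit of a dihedral subgroup with one
whose deformation is already known, and this takes some preparation. A
strong exchange condition is used to show that minimal elements are unique,
so that an orbit with its heights is determined by a stabilizer. A separate
argument shows that if this stabilizer has an element of odd length, then
it contains a simple reflection. The possible stabilizers are then listed.
After passing to a dihedral quotient, one recognizes either the regular
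module or an induced module, and appeals to the standard basis of the Hecke
algebra. Marietti's analogous theorem for special partial matchings
\cite[Theorem 4.3]{Marietti}, which builds on \cite{BCM}, has the same
plan: orbits are sorted into two shapes, and for each shape a known module
is pulled back. A related criterion of Alvis \cite{Alvis} is also expressed
through a list of dihedral configurations.

We avoid identifying the orbits at all. For two operators satisfying the
quadratic relation, a one-line computation shows that the vectors on which
a braid relation holds form an invariant submodule. So it is enough to
check the relation at elements which neither simple reflection lowers. The
axioms show that the two alternating walks from such an element do not
descend before they meet. Up to that point the rule therefore produces a
single term along each walk, and the two terms are visibly equal. Orbits
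with and without fixed points are covered by the same computation.

Several ingredients have precedents. Following two alternating walks from
an extremal element until they meet is how Marietti determines the shapes
of orbits \cite[Lemma 3.2]{Marietti}. Applying the second axiom where a
height comparison changes sign is the basic step in the proof of strong
exchange in \cite[\S2]{RV}, and cutting a long braid word into shorter ones
is done in \cite[\S7]{RV}. We claim no novelty for the operator identity
\eqref{eq:twist} itself: it is close to the factorization of the difference
of two braid words through Chebyshev polynomials, known from the theory of
$W$-graphs \cite{Stembridge,Hahn}. Finally, reducing a braid relation to
its value on one vector is a familiar device for Demazure--Lusztig
operators; compare \cite[\S4.3]{Macdonald}. Our contribution is to use the
identity in place of both the classification of orbits and the known
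modules.

Section \ref{sec:defns} recalls the axioms. Section \ref{sec:walks} proves
the statement about walks. Section \ref{sec:hecke} contains the operator
identity and the theorem, and Section \ref{sec:egs} illustrates the
argument on two sets with three elements. None of the proofs relies on a
cited result.

Throughout, $(W,S)$ is a Coxeter system, $R(W)$ is the set of conjugates of
elements of $S$, and $m(s,t)$ is the order of $st$.

\section{Definitions}\label{sec:defns}

Both definitions are due to Rains and Vazirani \cite[\S2]{RV}.

\begin{defn}
A $W$-set $X$ with a function $\hgt:X\to\Z$ is \emph{scaled} if
$|\hgt(sx)-\hgt(x)|\le 1$ whenever $s\in S$ and $x\in X$.
\end{defn}

\begin{defn}
A scaled $W$-set $X$ is \emph{quasiparabolic} if the following implications
hold for every $x\in X$, $r\in R(W)$ and $s\in S$.
\begin{itemize}
\item[(QP1)] $\hgt(rx)=\hgt(x)$ implies $rx=x$.
\item[(QP2)] $\hgt(rx)>\hgt(x)$ and $\hgt(srx)<\hgt(sx)$ together imply
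$rx=sx$.
\end{itemize}
\end{defn}

Neither $W$ nor $X$ is assumed finite, the action need not be transitive,
and the height may be unbounded in both directions. Given $s,t\in S$, we
call $x$ \emph{$\{s,t\}$-minimal} if $\hgt(sx)\ge\hgt(x)$ and
$\hgt(tx)\ge\hgt(x)$.

\section{Alternating walks}\label{sec:walks}

Fix distinct $s,t\in S$ with $m(s,t)<\infty$. For $n\ge0$, let
\[
\alpha_n=\cdots sts,\qquad \beta_n=\cdots tst
\]
be the alternating words with $n$ letters ending in $s$ and in $t$
respectively. An element $x\in X$ is the starting point of two walks,
\[
x_n=\alpha_nx,\qquad y_n=\beta_nx .
\]
Since $\beta_n^{-1}\alpha_n=(ts)^n$, we have $x_n=y_n$ exactly when
$(ts)^n$ fixes $x$. Thus there is a least $k\ge1$ with $x_k=y_k$, and it
divides $m(s,t)$. We call $k$ the \emph{period} of $x$. It is unchanged if
$s$ and $t$ are interchanged.

\begin{lem}\label{lem:walks}
Let $X$ be quasiparabolic, and let $x\in X$ be $\{s,t\}$-minimal, of period
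$k$. Then the height is weakly increasing along $x_0,x_1,\dots,x_k$ and
along $y_0,y_1,\dots,y_k$.
\end{lem}

\begin{proof}
We claim that for $0\le n<k$,
\begin{align}
\hgt(y_n)&\le\hgt(x_{n+1}),\quad\text{strictly if }sx\ne x,\label{eq:s}\\
\hgt(x_n)&\le\hgt(y_{n+1}),\quad\text{strictly if }tx\ne x.\label{eq:t}
\end{align}
By symmetry it is enough to prove \eqref{eq:s}. We have
\[
x_{n+1}=\beta_nsx=r_ny_n,\qquad\text{where }
r_n=\beta_ns\beta_n^{-1}\in R(W).
\]
If $sx=x$, then $x_{n+1}=y_n$. Otherwise $x_{n+1}\ne y_n$, so by QP1 the
difference $d_n=\hgt(x_{n+1})-\hgt(y_n)$ is never zero, and $d_0>0$ by
minimality of $x$. Suppose $d_{n-1}>0>d_n$. The leftmost letter of
$\beta_n$ carries the pair $(y_{n-1},x_n)=(y_{n-1},r_{n-1}y_{n-1})$ to
$(y_n,x_{n+1})$, so QP2 gives $x_n=y_n$, whence $n\ge k$. This proves the
claim.

For $k=1$ the lemma is just the minimality of $x$. For $k\ge2$ we have
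$sx\ne tx$, so at least one of \eqref{eq:s}, \eqref{eq:t} is strict
throughout. Hence for $1\le n<k$ one of the inequalities
\[
\hgt(x_{n-1})\le\hgt(y_n)\le\hgt(x_{n+1})
\]
is strict. So any two consecutive steps of $x_0,\dots,x_k$ together gain
height. As a single step gains at most $1$, neither of the two can lose
height. The other walk follows by symmetry.
\end{proof}

\section{Hecke algebra modules}\label{sec:hecke}

The Hecke algebra $H_W(q)$ is presented over $\Z[q]$ by generators $T(s)$,
$s\in S$, the quadratic relations
\[
T(s)^2=(q-1)T(s)+q,
\]
and, for $s\ne t$ with $m(s,t)<\infty$, the braid relations
\[
\cdots T(s)T(t)T(s)=\cdots T(t)T(s)T(t),
\]
with $m(s,t)$ factors on each side. We first record what the quadratic
relations alone say about the braid relations.

\begin{lem}\label{lem:kernel}
Let $a$, $b$ be endomorphisms of a $\Z[q]$-module with $a^2=(q-1)a+q$ and
$b^2=(q-1)b+q$. For $n\ge1$, let $A_n=\cdots aba$ and $B_n=\cdots bab$ be
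the alternating products with $n$ factors, and put $K_n=\ker(A_n-B_n)$.
Then $K_n$ is invariant under $a$ and $b$, and $K_k\subset K_m$ whenever
$k$ divides $m$.
\end{lem}

\begin{proof}
Let $c\in\{a,b\}$ be the leftmost factor of $B_n$, and let $B=B_{n-1}$,
with $B_0=1$. Then $\Delta:=A_n-B_n=Ba-cB$, and so
\begin{equation}\label{eq:twist}
\Delta a+c\Delta=Ba^2-c^2B=(q-1)\Delta .
\end{equation}
Thus $\Delta v=0$ implies $\Delta av=0$. Interchanging $a$ and $b$ only
negates $\Delta$, so $K_n$ is invariant under $b$ as well.

In particular, $A_k$ and $B_k$ restrict to one and the same endomorphism
$P$ of $K_k$. If $k$ divides $m$, each of $A_m$ and $B_m$ is a product of
$m/k$ blocks equal to $A_k$ or $B_k$, so both restrict to $P^{m/k}$ on
$K_k$.
\end{proof}

\begin{thm}[Rains--Vazirani]\label{thm:main}
Let $X$ be a quasiparabolic $W$-set, and let $\epsilon\in\{q,-1\}$. The
free $\Z[q]$-module with basis $\{T(x):x\in X\}$ is an $H_W(q)$-module
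under the rule
\begin{equation}\label{eq:rule}
T(s)T(x)=\begin{cases}
T(sx) & \hgt(sx)>\hgt(x),\\
\epsilon\,T(x) & \hgt(sx)=\hgt(x),\\
(q-1)T(x)+qT(sx) & \hgt(sx)<\hgt(x).
\end{cases}
\end{equation}
\end{thm}

\begin{proof}
Let $a$ be the operator which \eqref{eq:rule} assigns to $s$. By QP1, the
middle case occurs exactly when $sx=x$, and then $a^2-(q-1)a-q$ kills
$T(x)$ by the choice of $\epsilon$. If $\hgt(sx)>\hgt(x)$, then
\[
a^2T(x)=aT(sx)=(q-1)aT(x)+qT(x),
\]
and applying $a$ gives the same relation on $T(sx)$. So the quadratic
relation holds.

Now let $t\ne s$ with $m=m(s,t)<\infty$, and let $b$ be the operator
assigned to $t$. In the notation of Lemma \ref{lem:kernel}, we must show
that $T(x)\in K_m$ for every $x$. The $\langle s,t\rangle$-orbit of $x$ is
finite, so we may induct on the height within it. If $s$ or $t$ lowers $x$,
then $T(x)$ equals $aT(sx)$ or $bT(tx)$ respectively, and lies in $K_m$ by
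induction and the invariance of $K_m$.

Otherwise $x$ is $\{s,t\}$-minimal, of some period $k$ dividing $m$. By
Lemma \ref{lem:walks}, each of the two walks from $x$ to $z=x_k=y_k$
consists of $h=\hgt(z)-\hgt(x)$ rising steps and $k-h$ stationary ones.
Therefore
\[
A_kT(x)=\epsilon^{\,k-h}\,T(z)=B_kT(x),
\]
and $T(x)\in K_k\subset K_m$.
\end{proof}

\begin{rem}
The choices $\epsilon=q$ and $\epsilon=-1$ give the modules $H_X^+(q)$ and
$H_X^-(q)$ of \cite{RV}. The first specializes at $q=1$ to the permutation
representation on $X$.
\end{rem}

\begin{rem}
Apart from QP1 for simple reflections, the axioms were applied only inside
finite subgroups $\langle s,t\rangle$. The proof thus also gives the
extension, noted in \cite[\S7]{RV}, to sets which are only assumed
quasiparabolic on restriction to rank at most $2$.
\end{rem}

\section{Examples}\label{sec:egs}

\begin{eg}
Let $S_4$ act by conjugation on
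\[
z_0=(12)(34),\qquad z_1=(13)(24),\qquad z_2=(14)(23),
\]
with $\hgt(z_i)=i$. For $s=(12)$ and $t=(23)$, the only $\{s,t\}$-minimal
element is $z_0$. It has period $3$, and its walks are
\[
z_0,\ z_0,\ z_1,\ z_2\qquad\text{and}\qquad z_0,\ z_1,\ z_2,\ z_2 .
\]
One pauses at the start and the other at the end, and both sides of the
braid relation send $T(z_0)$ to $\epsilon T(z_2)$. Lemma \ref{lem:kernel}
then gives the relation on $T(z_1)$ and $T(z_2)$. For $s=(12)$ and
$t=(34)$, every element has period $1$ although $m(s,t)=2$, so proper
divisors of $m(s,t)$ do occur.
\end{eg}

\begin{eg}
Let $W=S_3=\langle s,t\rangle$ and $H=\langle sts\rangle$, and give each
coset of $H$ the length of its shortest element. As observed in
\cite[\S2]{RV}, the scaled set $W/H$ is not quasiparabolic. The coset $H$
is $\{s,t\}$-minimal of period $3$, but its walks
\[
H,\ sH,\ sH,\ H\qquad\text{and}\qquad H,\ tH,\ tH,\ H
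\]
descend at the last step, so the conclusion of Lemma \ref{lem:walks} fails.
The braid relation fails with it, since \eqref{eq:rule} gives
\[
(A_3-B_3)T(H)=\epsilon(q-1)\bigl(T(sH)-T(tH)\bigr)\ne0 .
\]
\end{eg}

\end{document}
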